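\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}

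\title{Uniform degree bounds for semi-invariants of quivers and their syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in characteristic $0$, the semi-invariants of a quiver whose weights are multiples of $\sigma$ are generated over the invariants in degree at most $(\dim \GL(\alpha))^2$, whatever the quiver and the weight $\sigma$. We also bound the relations and the higher syzygies. For the full ring of semi-invariants of a quiver with $n$ vertices, we show that the optimal exponent of $||\alpha||$ in a degree bound lies between $n$ and $n+4$.
\end{abstract}

\maketitle

\section{Introduction}
The usual way to bound the generators of an invariant ring is to cut out the null cone by a homogeneous system of parameters and then use the Cohen--Macaulay property. This costs a factor equal to the Krull dimension. For quivers, we replace it by a vanishing theorem whose cost depends only on the group. The resulting bounds involve neither the arrows nor the size of the weight.

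\subsection{Semi-invariants of quivers}
Let $K$ be a field of characteristic $0$. Our statements are unaffected by field extensions, so we take $K$ algebraically closed. Let $Q=(Q_0,Q_1)$ be a finite quiver, in which the arrow $a$ goes from $ta$ to $ha$. Oriented cycles are allowed unless we say otherwise. For $Q_0$-graded vector spaces $X$ and $Y$, put
$$
\Hom_0(X,Y)=\bigoplus_{x\in Q_0}\Hom(X(x),Y(x)),\qquad
\Hom_1(X,Y)=\bigoplus_{a\in Q_1}\Hom(X(ta),Y(ha)).
$$
If $X=K^\alpha$ is the standard graded space of dimension vector $\alpha\in\Z_{\geq0}^{Q_0}$, then $\GL(\alpha)=\GL(X)=\prod_x\GL_{\alpha(x)}$ acts by change of basis on $\Rep(Q,\alpha)=\Hom_1(X,X)$. We write $\beta\cdot\gamma=\sum_x\beta(x)\gamma(x)$, and we compare dimension vectors coordinatewise.

For a weight $\sigma\in\Z^{Q_0}$, write $\sigma(\beta)=\sigma\cdot\beta$, and let $L_\sigma=\bigotimes_x(\det X(x))^{-\sigma(x)}$. The space of semi-invariants of weight $\sigma$ is
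$$
\SI(Q,\alpha)_\sigma=(K[\Rep(Q,\alpha)]\otimes L_\sigma)^{\GL(\alpha)}.
$$
It is zero unless $\sigma(\alpha)=0$. We measure weights by $|\sigma|_\alpha=\frac12\sum_x|\sigma(x)|\alpha(x)$. We are interested in the two rings
$$
\SI(Q,\alpha,\sigma)=\bigoplus_{d\geq0}\SI(Q,\alpha)_{d\sigma}
\qquad\text{and}\qquad
\SI(Q,\alpha)=K[\Rep(Q,\alpha)]^{\SL(\alpha)}.
$$
The first is graded by $d$, and its $\Proj$ is King's moduli space of $\sigma$-semistable representations \cite{King}. The second is the sum of all the weight spaces. Both are algebras over the ring of invariants $\SI(Q,\alpha)_0$. This ring is generated by traces along oriented cycles \cite{LP}, so it equals $K$ when there are none.

Throughout, $\alpha\neq0$, $n=|Q_0|$, and
$$
g=\dim\GL(\alpha)=||\alpha||_2^2,\qquad N=\sum_{x\in Q_0}\binom{\alpha(x)}{2}.
$$
Note that $2N\leq g-1$.

\subsection{Earlier bounds}
Suppose for now that $Q$ has no oriented cycles. Derksen and Makam proved in \cite{DM} that $\SI(Q,\alpha,\sigma)$ is generated in degree $\leq|\sigma|_\alpha^5$. In \cite{DM2} they showed that weights of size exponential in $||\alpha||_1$ cannot be avoided, and that $\SI(Q,\alpha)$ is generated in weights of size at most
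\begin{equation}\label{old}
\frac{3n^2\,||\alpha||_1^{4n}}{128(n-1)^{4n-4}}\cdot\dim\SI(Q,\alpha).
\end{equation}
Positive characteristic is treated in \cite{DM3}.

Belmans, Damiolini, Franzen, Hoskins, Makarova and Tajakka \cite[Theorem~B]{BDFHMT} showed that $L_\sigma^d$ is globally generated on the semistable locus for $d>\lambda g$, where $-\lambda$ is the least eigenvalue of the Tits form. Feeding this into the argument with a system of parameters, and using Weyl's polarization theorem to limit the number of arrows, leads to a bound of order $g^4$ for $\SI(Q,\alpha,\sigma)$. In the toric case $N=0$, this ring is known to be generated in degree $1$ (see \cite{DJ}). For general bounds on syzygies of invariant rings, see \cite{Derksen, Snowden}.

\subsection{Results}
Our first theorem is uniform in both $Q$ and $\sigma$.

\begin{theorem}\label{main}
Let $Q$ be any quiver, let $\sigma(\alpha)=0$, and write $R=\SI(Q,\alpha,\sigma)$.
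\begin{enumerate}
\item We have $R_aR_d=R_{a+d}$ for all $a\geq N$ and $d\geq g^2$. The $R_0$-algebra $R$ is generated in degree $\leq g^2$.
\item If $Q$ has no oriented cycles, then the ideal of relations among a minimal set of homogeneous generators of $R$ is generated in degree $\leq 4g^2$.
\item Suppose that $\sigma(\beta)\neq0$ for all $\beta\leq\alpha$ other than $0$ and $\alpha$. Then $R_aR_d=R_{a+d}$ for all $a\geq N$ and $d\geq 2N$, and $R$ is generated over $R_0$ in degree $\leq\max\{1,3N\}$.
\end{enumerate}
\end{theorem}

Taking invariants is exact, so parts (1) and (3) pass to every $\GL(\alpha)$-stable closed subscheme of $\Rep(Q,\alpha)$. This covers quivers with relations, and in particular Nakajima's quiver varieties.

\begin{corollary}
Let $Z\subseteq\Rep(Q,\alpha)$ be a $\GL(\alpha)$-stable closed subscheme. For every $d\geq g^2$, the ring $\bigoplus_{k\geq0}(K[Z]\otimes L_\sigma^{kd})^{\GL(\alpha)}$ is generated by its parts with $k\leq1$.
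\end{corollary}

Theorem~\ref{main} comes from a statement about Koszul complexes, which allows two different weights. Let $B$ be the maximum of $\sum_{s<s'}\alpha_s\cdot\alpha_{s'}$ over all decompositions $\alpha=\alpha_1+\dots+\alpha_\ell$ into dimension vectors with $\sigma(\alpha_s)=0$ for all $s$. Then $0\leq B\leq N$. For integers $b\geq1$ and $p\geq0$, define
$$
D(b,p)=(B+p+1)b+(B+p)(g-1)+2N+p .
$$
We have $b\leq D(b,p)\leq(B+p+1)(b+g)$.

\begin{theorem}\label{koszul}
Let $\sigma$ and $\tau$ be weights with $\sigma(\alpha)=\tau(\alpha)=0$. Let $p\geq0$ and $b\geq\max\{1,N+p\}$, and put $E=\SI(Q,\alpha)_{b\sigma}$. Assume that
\begin{equation}\label{hyp}
\tau(\beta)\geq D(b,p)\,\sigma(\beta)\quad\text{for every dimension vector $\beta\leq\alpha$ with $\sigma(\beta)>0$.}
\end{equation}
Then the following part of the Koszul complex is exact:
$$
\textstyle\bigwedge^{p+1}E\otimes\SI(Q,\alpha)_{\tau-(p+1)b\sigma}\to\cdots\to E\otimes\SI(Q,\alpha)_{\tau-b\sigma}\to\SI(Q,\alpha)_\tau\to0 .
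$$
In particular, the $p$-th syzygies of $\SI(Q,\alpha,\sigma)$ over $\Sym(E)$ have degree $<D(b,p)$.
\end{theorem}

For the full ring of semi-invariants, this lowers the exponent $4n$ in \eqref{old} to $n+4$.

\begin{theorem}\label{full}
The ring $\SI(Q,\alpha)$ is generated over $\SI(Q,\alpha)_0$ by semi-invariants of weights $\tau$ with
$$
|\tau|_\alpha\leq\frac{n-1}{2}\,||\alpha||_2^{\,n+4}.
$$
\end{theorem}

A variant of the example in \cite{DM2} shows that no exponent below $n$ is possible.

\begin{proposition}\label{lower}
For every $n\geq2$ there is a quiver with $n$ vertices and no oriented cycles with the following property. For $a\geq1$ and $\alpha=(a+1,2a+1,\dots,2a+1,a)$, the semi-invariants of weights $\tau$ with $|\tau|_\alpha<(n-1)a^n$ do not generate $\SI(Q,\alpha)$.
\end{proposition}

\subsection{The method}
We resolve the evaluation map $E\otimes\cO\to L_\sigma^b$ using the Koszul complex of the equations of a homomorphism $\varphi:X\to Y$, and we stratify by the kernel of $\varphi$. Strata with $\sigma(\ker\varphi)\neq0$ are controlled by a count of weights. Strata with $\sigma(\ker\varphi)=0$ are the difficulty: they come from strictly semistable representations, and they bring in the higher cohomology of Grassmannians.

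To deal with them we pass to a tensor power of the evaluation complex. Along a flag of subrepresentations on which $\sigma$ vanishes, evaluation factors into one step for each subquotient. Each new tensor factor therefore only refines the flag that is already there. Every factor lowers the cohomological degree by at least one, while the flag raises it by at most $B$ in total.

Several ingredients are borrowed. Describing a diagonal by the equations of a homomorphism goes back to Ellingsrud and Str{\o}mme \cite{ES}, and to King and Walter \cite{KW} for quivers. Estimating local cohomology by the weights of a one-parameter subgroup is Teleman's technique \cite{Teleman}. Tensor powers of an evaluation map are a standard tool for syzygies \cite{EL}. The stratification is a homological counterpart of the dimension counts in \cite{PR, BDFHMT}.

\subsection{Organization}
Section~\ref{HA} collects the homological algebra that we use, and Section~\ref{FL} treats flags of subrepresentations. In Section~\ref{RES} we resolve one step of the evaluation map. Theorem~\ref{koszul} is proved in Section~\ref{VAN}. We deduce Theorem~\ref{main} in Section~\ref{GR} and Theorem~\ref{full} in Section~\ref{FR}. Section~\ref{LB} contains the proof of Proposition~\ref{lower}.

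\section{Results from homological algebra}\label{HA}
All our stacks are quotients $[Z/G]$ of a smooth quasi-affine variety by a linear algebraic group. We work in their derived categories of quasi-coherent sheaves, with cohomological grading, and all functors are derived. A rational representation $W$ of $G$, possibly of infinite dimension, defines a sheaf on $[Z/G]$ that we also call $W$. Thus $W[-\delta]$ sits in degree $\delta$. In characteristic $0$, pushforward along any morphism of such stacks commutes with direct sums, and satisfies the projection formula and flat base change (see \cite[Section~3]{BFN}).

\begin{definition}
An object is \emph{built from} a class $\mathcal S$ if it lies in the smallest class that contains $\mathcal S$ and $0$ and is closed under isomorphisms, direct sums, extensions, and homotopy colimits of sequences.
\end{definition}

Pullback, pushforward and tensoring with a fixed object respect this notion. If all objects of $\mathcal S$ have zero hypercohomology in some degree, then so does every object built from $\mathcal S$. A bounded complex is built from its terms, each placed in its own degree. By the octahedral axiom, the cone of a composition is built from the cones of the factors.

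We need one standard fact about local cohomology. Let $Z'$ be a smooth $G$-stable closed subvariety of $Z$, of codimension $c$, with ideal sheaf $\mathcal I$ and normal bundle $\cN$. The local cohomology of $\cO$ along $Z'$ is concentrated in degree $c$, where it is the union of the sheaves $\mathcal Ext^c(\cO/\mathcal I^{k+1},\cO)$. Taking successive quotients, we see that it is built from the objects
\begin{equation}\label{loccoh}
\det\cN\otimes\Sym^k\cN\,[-c],\qquad k\geq0 .
\end{equation}

\section{Flags of subrepresentations}\label{FL}
Let $\pi=(\alpha_1,\dots,\alpha_\ell)$ be a sequence of dimension vectors with sum $\alpha$. We allow zero terms. The partial sums of $\pi$ define a flag of coordinate subspaces in $K^\alpha$, with subquotients $X_1,\dots,X_\ell$, where $X_1$ is the smallest member of the flag. Let $P_\pi\subseteq\GL(\alpha)$ be its stabilizer, and let $\Rep_\pi\subseteq\Rep(Q,\alpha)$ be the linear subspace of representations that preserve it. We set
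$$
\fM_\pi=[\Rep_\pi/P_\pi],\qquad \fM_\alpha=[\Rep(Q,\alpha)/\GL(\alpha)].
$$
The unipotent radical of $P_\pi$ has dimension $u(\pi)=\sum_{s<s'}\alpha_s\cdot\alpha_{s'}\leq N$.

Taking the $s$-th subquotient is a smooth morphism $\fM_\pi\to\fM_{\alpha_s}$. If $\widetilde\pi$ is obtained from $\pi$ by replacing $\alpha_s$ with the two terms $\kappa,\alpha_s-\kappa$, then
\begin{equation}\label{fiberprod}
\fM_{\widetilde\pi}=\fM_\pi\times_{\fM_{\alpha_s}}\fM_{(\kappa,\alpha_s-\kappa)}.
\end{equation}

For $0\leq\eta\leq\alpha$, let $\lambda_\eta$ be the one-parameter subgroup of $\GL(\alpha)$ that has weight $1$ on the first $\eta(x)$ basis vectors at each vertex $x$, and weight $0$ on the others. It has weight $-\sigma(\eta)$ on $L_\sigma$.

\begin{lemma}\label{flagcoh}
Let $W$ be a representation of $P_\pi$.
\begin{enumerate}
\item We have $H^i(\fM_\pi,W)=0$ for $i>u(\pi)$.
\item If $\eta$ is a partial sum of $\pi$ and all $\lambda_\eta$-weights of $W$ are negative, then $H^i(\fM_\pi,W)=0$ for all $i$.
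\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak u$ be the Lie algebra of the unipotent radical of $P_\pi$. The cohomology is computed by the invariants of the Levi subgroup in the Chevalley--Eilenberg complex $\bigwedge^\bullet\mathfrak u^*\otimes K[\Rep_\pi]\otimes W$. This gives (1). In (2), the $\lambda_\eta$-weights of $\mathfrak u$ and $\Rep_\pi$ are nonnegative. So all weights of the complex are negative, and it has no nonzero invariants.
\end{proof}

Fix $\sigma$ with $\sigma(\alpha)=0$. For a graded space or graded vector bundle $X$, write $L_X=\bigotimes_x(\det X(x))^{-\sigma(x)}$. On $\fM_\pi$ we have $L_\sigma=L_{X_1}\otimes\dots\otimes L_{X_\ell}$. We call $\pi$ \emph{balanced} if $\sigma(\alpha_s)=0$ for all $s$. In that case $u(\pi)\leq B$.

Suppose that $\sigma(\beta)=\sigma(\gamma)=0$. Sending $f$ to the function $f(X\oplus -)$ defines a map of sheaves on $\fM_\beta$,
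$$
\rho_{\beta,\gamma}:\ \SI(Q,\beta+\gamma)_{b\sigma}\otimes\cO\longrightarrow\SI(Q,\gamma)_{b\sigma}\otimes L_X^b .
$$
Here $\SI(Q,0)_{b\sigma}=K$, so $\rho_{\alpha,0}$ is the evaluation map. The next lemma is a form of the familiar fact that semi-invariants do not see balanced extensions (compare \cite{DW}).

\begin{lemma}\label{factor}
Let $\pi$ be balanced, and put $\gamma_s=\alpha_{s+1}+\dots+\alpha_\ell$. On $\fM_\pi$, the map $\rho_{\alpha,0}$ is the composition of the maps
$$
\rho_{\alpha_s,\gamma_s}\otimes L_{X_1}^b\otimes\dots\otimes L_{X_{s-1}}^b,\qquad s=1,\dots,\ell .
$$
\end{lemma}

\begin{proof}
The composition sends $f$ to $f(X_1\oplus\dots\oplus X_\ell)$. For each partial sum $\eta$ we have $\sigma(\eta)=0$, so $f$ is invariant under $\lambda_\eta$. Hence the restriction of $f$ to $\Rep_\pi$ depends only on the diagonal blocks.
\end{proof}

\section{Resolving the restriction map}\label{RES}
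For $\kappa\leq\beta$, let $q_\kappa:\fM_{(\kappa,\beta-\kappa)}\to\fM_\beta$ be the map that forgets the subrepresentation. We denote the subrepresentation by $X'$ and the quotient by $X''$.

\begin{proposition}\label{key}
Let $\sigma(\beta)=\sigma(\gamma)=0$. Then $\cone(\rho_{\beta,\gamma})$ is built from objects
$$
(q_\kappa)_*\big(L_{X''}^b\otimes V\big)[-\epsilon],\qquad 0\neq\kappa\leq\beta,
$$
where $V$ is a representation of $\GL(X')\times\GL(X'')$ and $\epsilon$ is an integer, with the following properties.
\begin{enumerate}
\item We have $\epsilon\leq b\,\sigma(\kappa)-1$.
\item If a one-parameter subgroup has only the weights $0$ and $1$ on $X'$ and $X''$, then its weights on $V$ are at most $\beta\cdot(\beta+\gamma)-1-\epsilon$.
\item If it has weight $1$ on $X'$ and weight $0$ on $X''$, then its weights on $V$ are at most $(\beta-\kappa)\cdot(\gamma+\kappa)-1-\epsilon$.
\end{enumerate}
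\end{proposition}

\begin{proof}
Let $X=K^\beta$, $Y=K^{\beta+\gamma}$ and $H=\Hom_0(X,Y)$. Consider the stack
$$
\fH=\big[\big(\Rep(Q,\beta)\times\Rep(Q,\beta+\gamma)\times H\big)\,/\,\big(\GL(X)\times\GL(Y)\big)\big]
$$
with its projection $h:\fH\to\fM_\beta$. Denote the three coordinates by $(X_a)$, $(Y_a)$ and $\varphi$. The bundle $\Hom_1(X,Y)$ has the section
$$
\theta=(\varphi_{ha}X_a-Y_a\varphi_{ta})_{a\in Q_1}.
$$
Let $\cK$ be the Koszul complex of $\theta$ tensored with $L_Y^b$. Its term in degree $-j$ is $\bigwedge^j\Hom_1(X,Y)^*\otimes L_Y^b$.

\smallskip
\emph{Step 1: the whole space.} The scalars in $\GL(Y)$ have weight $-1$ on $H^*$ and on $\Hom_1(X,Y)^*$. They act trivially on $L_Y$ and on both representation spaces. So a $\GL(Y)$-invariant element involves neither $\varphi$ nor the Koszul generators, and
$$
h_*\cK=\SI(Q,\beta+\gamma)_{b\sigma}\otimes\cO .
$$

\emph{Step 2: the strata.} Let $\iota_\kappa:\fH_\kappa\to\fH$ be the smooth locally closed substack where the kernel of the linear map $\varphi$ has dimension vector $\kappa$. On $\fH_\kappa$ we have graded vector bundles
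$$
X'=\ker\varphi,\qquad X''=X/X'\cong\operatorname{im}\varphi,\qquad Y'=Y/X'',
$$
of ranks $\kappa$, $\beta-\kappa$ and $\gamma+\kappa$. The normal bundle of $\fH_\kappa$ is $\cN=\Hom_0(X',Y')$, of rank $c=\kappa\cdot(\gamma+\kappa)$.

The stratum $\fH_0$ is open. The cone of $\cK\to(\iota_0)_*\iota_0^*\cK$ is the local cohomology of $\cK$ along its complement, shifted by $[1]$. Filter the complement by the total dimension of $\ker\varphi$ and apply \eqref{loccoh}. Since $\cK$ is a finite complex of vector bundles, the cone is built from the objects
\begin{equation}\label{strata}
(\iota_\kappa)_*\big(\iota_\kappa^*\cK\otimes\det\cN\otimes\Sym^k\cN\big)[1-c],\qquad \kappa\neq0,\ k\geq0 .
\end{equation}

\emph{Step 3: the Koszul complex on a stratum.} On $\fH_\kappa$, let $\mathcal E$ be the kernel of the surjection $\Hom_1(X,Y)\to\Hom_1(X',Y')$. For fixed $\varphi$, the section $\theta$ is linear in the pair $((X_a),(Y_a))$. The maps $\varphi_{ha}X_a$ run over all maps with image in $X''$, and the maps $Y_a\varphi_{ta}$ run over all maps that vanish on $X'$. So the image of this linear map is exactly the fiber of $\mathcal E$.

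Hence $\theta$ is a regular section of $\mathcal E$. Its zero locus $\fZ_\kappa$ is the smooth stack of pairs of exact sequences of representations
$$
0\to X'\to X\to X''\to0,\qquad 0\to X''\to Y\to Y'\to0 .
$$
Contraction with $\theta$ is zero on the subbundle $\Hom_1(X',Y')^*$ of $\Hom_1(X,Y)^*$. Filter the exterior algebra by the powers of the ideal that this subbundle generates. The graded pieces are the Koszul complex of $\theta$ as a section of $\mathcal E$, tensored with exterior powers of the subbundle. Thus $\iota_\kappa^*\cK$ is built from the objects
$$
\textstyle\cO_{\fZ_\kappa}\otimes\bigwedge^j\Hom_1(X',Y')^*\otimes L_{X''}^b\otimes L_{Y'}^b\,[j],\qquad j\geq0 .
$$

\emph{Step 4: pushing forward.} On $\fZ_\kappa$, the map $h$ is the composition of $q_\kappa$ with the map $\fZ_\kappa\to\fM_{(\kappa,\beta-\kappa)}$ that forgets the second sequence. Explicitly, $\fZ_\kappa$ is the quotient of
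$$
\Rep_{(\kappa,\beta-\kappa)}\times\Hom_1(Y',X'')\times\Rep(Q,\gamma+\kappa)
$$
by the group $\big(P_{(\kappa,\beta-\kappa)}\times\GL(Y')\big)\ltimes\Hom_0(Y',X'')$. To push forward to $\fM_{(\kappa,\beta-\kappa)}$, we form the Chevalley--Eilenberg complex of $\Hom_0(Y',X'')$ and take $\GL(Y')$-invariants.

It follows that $h_*$ of \eqref{strata} is built from the objects $(q_\kappa)_*(L_{X''}^b\otimes V)[-\epsilon]$, where
$$
\epsilon=c+i-j-1
$$
and $V$ is the space of $\GL(Y')$-invariants in
\begin{equation}\label{term}
\begin{split}
&\textstyle\bigwedge^j\Hom_1(X',Y')^*\otimes\det\Hom_0(X',Y')\otimes\Sym^k\Hom_0(X',Y')\\
&\quad\textstyle\otimes\bigwedge^i\Hom_0(Y',X'')^*\otimes\Sym^l\Hom_1(Y',X'')^*\otimes K[\Rep(Q,\gamma+\kappa)]\otimes L_{Y'}^b
\end{split}
\end{equation}
for some $i,j,k,l\geq0$. We discard the terms with $V=0$. In the others $i\leq(\beta-\kappa)\cdot(\gamma+\kappa)$, and the scalars in $\GL(Y')$ act trivially on \eqref{term}. Since $\sigma(\gamma+\kappa)=\sigma(\kappa)$, the last condition reads
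\begin{equation}\label{balance}
-j+c+k+i+l-b\,\sigma(\kappa)=0 .
\end{equation}

\emph{Step 5: the open stratum.} The same computation applies to $\kappa=0$, where $j=c=k=0$. Then \eqref{balance} forces $i=l=0$, so
$$
h_*(\iota_0)_*\iota_0^*\cK=\SI(Q,\gamma)_{b\sigma}\otimes L_X^b .
$$
The map from $h_*\cK$ restricts a semi-invariant to the representations $Y$ that contain $X$, so it is $\rho_{\beta,\gamma}$. This proves that $\cone(\rho_{\beta,\gamma})$ is built from the objects found in Step 4.

\smallskip
\emph{Step 6: the estimates.} By \eqref{balance} we have $\epsilon=b\,\sigma(\kappa)-k-l-1$, which gives (1). In (2), only the first factor of \eqref{term} can have positive weights, and these are at most
$$
j=c+i-1-\epsilon\leq\beta\cdot(\gamma+\kappa)-1-\epsilon\leq\beta\cdot(\beta+\gamma)-1-\epsilon .
$$
In (3), the weight is exactly $j-c-k$, and $j-c-k\leq j-c=i-1-\epsilon$.
\end{proof}

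\section{A vanishing theorem}\label{VAN}
Keep the assumptions of Theorem~\ref{koszul}. Put $r=B+p+1$ and $D=D(b,p)$, so that
\begin{equation}\label{Dr}
D-rb=(r-1)(g-1)+2N+p\geq0 .
\end{equation}
Let
$$
\cC=\cone(\rho_{\alpha,0})\otimes L_\sigma^{-b}=\big[E\otimes L_\sigma^{-b}\to\cO\big],
$$
a complex on $\fM_\alpha$ in degrees $-1$ and $0$. We use the same name for its pullback to any $\fM_\pi$.

Call a dimension vector $\eta$ \emph{compatible} with $\pi$ if $\alpha_1+\dots+\alpha_{s-1}\leq\eta\leq\alpha_1+\dots+\alpha_s$ for some $s$. A vector that is compatible with a refinement of $\pi$ is also compatible with $\pi$. The next definition records what is left after $t$ copies of $\cC$ have been resolved.

\begin{definition}\label{bounded}
Let $\pi$ be balanced, let $W$ be a representation of $P_\pi$, and let $\delta\in\Z$. The pair $(W,\delta)$ is \emph{$t$-bounded} if
\begin{enumerate}
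\item $\delta\leq-t$, and
\item for each $\eta$ that is compatible with $\pi$ and has $e=\sigma(\eta)>0$, the $\lambda_\eta$-weights of $W$ are at most $t(g-1+be)-\delta$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{vanishing}
Let $0\leq t\leq r$, let $\pi$ be balanced, and let $(W,\delta)$ be $t$-bounded. Then
$$
H^i\big(\fM_\pi,\ W[-\delta]\otimes\cC^{\otimes(r-t)}\otimes L_\tau\big)=0\qquad\text{for all } i\geq-p .
$$
\end{proposition}

\begin{proof}
We use descending induction on $t$, for all $\pi$ at once. If $t=r$, then by Lemma~\ref{flagcoh}(1) the cohomology lies in degrees at most $\delta+u(\pi)\leq-r+B=-p-1$.

Let $t<r$. We resolve one copy of $\cC$. Apply Lemma~\ref{factor}, then Proposition~\ref{key} with $\beta=\alpha_s$ and $\gamma=\gamma_s$, and then flat base change in \eqref{fiberprod}. We find that on $\fM_\pi$, the complex $\cC$ is built from pushforwards of objects $W'[-\epsilon]$ on stacks $\fM_{\widetilde\pi}$. Here $\widetilde\pi$ is obtained by splitting some $X_s$ into a subrepresentation $X'$ of dimension $\kappa\neq0$ and a quotient $X''$, and
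$$
W'=L_{X'}^{-b}\otimes L_{X_{s+1}}^{-b}\otimes\dots\otimes L_{X_\ell}^{-b}\otimes V,
$$
with $(V,\epsilon)$ as in Proposition~\ref{key}. By the projection formula, it is enough to show that each complex
$$
\mathcal F=(W\otimes W')[-\delta-\epsilon]\otimes\cC^{\otimes(r-t-1)}\otimes L_\tau
$$
on $\fM_{\widetilde\pi}$ has no hypercohomology in degrees $\geq-p$. The terms of $\mathcal F$ are direct sums of copies of
$$
F_k=W\otimes W'\otimes L_\sigma^{-kb}\otimes L_\tau,\qquad 0\leq k\leq r-t-1,
$$
and $F_k$ sits in degree $\delta+\epsilon-k$. There are three cases.

\smallskip
\emph{Case 1: $\sigma(\kappa)=0$.} Then $\widetilde\pi$ is balanced, and $\epsilon\leq-1$ by Proposition~\ref{key}(1). Let $\eta$ be compatible with $\widetilde\pi$, with $e=\sigma(\eta)>0$. The subgroup $\lambda_\eta$ acts by scalars on all subquotients of $\widetilde\pi$ but one. It has weight $-e$ on the line bundle $L$ of that subquotient, and weight $0$ on those of the others. So the line bundle factor of $W'$ has weight $0$ or $be$. Since $\alpha_s\cdot(\alpha_s+\gamma_s)\leq g$, Proposition~\ref{key}(2) shows that the weights of $W'$ are at most $g-1+be-\epsilon$. Hence $(W\otimes W',\delta+\epsilon)$ is $(t+1)$-bounded for $\widetilde\pi$, and the induction hypothesis applies.

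\smallskip
\emph{Case 2: $\sigma(\kappa)<0$.} Then $\epsilon\leq-b-1$. By Lemma~\ref{flagcoh}(1), the hypercohomology of $\mathcal F$ lies in degrees at most
$$
\delta+\epsilon+N\leq N-b-1\leq-p-1 .
$$

\emph{Case 3: $\sigma(\kappa)=e>0$.} Let $\eta=\alpha_1+\dots+\alpha_{s-1}+\kappa$. This is a partial sum of $\widetilde\pi$, it is compatible with $\pi$, and $\sigma(\eta)=e$. We estimate the $\lambda_\eta$-weights of $F_k$.

Since $(\alpha_s-\kappa)+(\gamma_s+\kappa)\leq\alpha$, we have $(\alpha_s-\kappa)\cdot(\gamma_s+\kappa)\leq N$. By Proposition~\ref{key}(3), the weights of $W'$ are therefore at most $be+N-1-\epsilon$. The weight of $L_\sigma^{-kb}$ is $kbe$. By \eqref{hyp}, the weight of $L_\tau$ is at most $-De$. Adding the bound for $W$, we see that the weights of $F_k$ are at most
$$
t(g-1)+N-1-\delta-\epsilon-\big(D-(t+1+k)b\big)e .
$$
Now $t\leq r-1$, $t+1+k\leq r$ and $e\geq1$. By \eqref{Dr}, this expression is at most
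$$
-N-p-1-\delta-\epsilon .
$$
If this number is negative, then no $F_k$ has any cohomology, by Lemma~\ref{flagcoh}(2). Otherwise $\delta+\epsilon+N\leq-p-1$, and we conclude as in Case 2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{koszul}]
Take $\pi=(\alpha)$, $W=K$ and $\delta=t=0$ in Proposition~\ref{vanishing}. Global sections on $\fM_\alpha$ are exact, so the complex of global sections of $\cC^{\otimes r}\otimes L_\tau$ is exact in degrees $\geq-p$.

The symmetric group $S_r$ acts on this complex, with the usual signs, and its invariants form a direct summand. This summand is the Koszul complex, with the term $\bigwedge^kE\otimes\SI(Q,\alpha)_{\tau-kb\sigma}$ in degree $-k$ for $0\leq k\leq r$. As $r\geq p+1$, the first assertion follows.

Finally, $\tau=d\sigma$ satisfies \eqref{hyp} for every $d\geq D$. For this weight, the $p$-th Koszul homology is the degree $d$ part of $\Tor_p^{\Sym(E)}(\SI(Q,\alpha,\sigma),K)$.
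\end{proof}

\section{Bounds for generators and relations}\label{GR}
For $R=\SI(Q,\alpha,\sigma)$, the case $p=0$ of Theorem~\ref{koszul} says that
\begin{equation}\label{mult}
R_d=R_bR_{d-b}\qquad\text{for } b\geq\max\{1,N\}\text{ and } d\geq D(b,0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with (1) and (3). If $N=0$, then $B=0$ and $D(1,0)=1$. So $R$ is generated over $R_0$ in degree $1$, and both parts hold.

Suppose that $N\geq1$. For $N\leq b\leq2N-1$, the inequality $2N\leq g-1$ gives
\begin{equation}\label{gsq}
D(b,0)\leq(N+1)(2N-1+g)\leq\tfrac{g+1}{2}(2g-2)<g^2 .
\end{equation}
Every $a\geq N$ is a sum of such integers $b$. Applying \eqref{mult} once for each summand gives $R_aR_d=R_{a+d}$ for $d\geq g^2$. Also $R_d=R_NR_{d-N}$ for $d\geq g^2$, so there are no new generators in these degrees. This proves (1).

In (3) we have $B=0$, so $D(b,0)=b+2N$. The two claims follow from \eqref{mult}, with $b=a$ and $b=N$ respectively.

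For (2), put $b=N+1$, $A=\Sym(R_b)$ and $T=(N+1)(b+g)$. Then $D(b,0)\leq T$ and $D(b,1)\leq 2T$. By Theorem~\ref{koszul}, the $A$-module $R$ has homogeneous generators $1,y_1,\dots,y_v$ of degree $<T$, whose $A$-linear relations are generated in degree $<2T$. Choose, for all $i$ and $j$, a relation that expresses $y_iy_j$ as an $A$-linear combination of these generators. Together with the linear relations, these present $R$ as an algebra. All of them have degree at most
$$
2T\leq\tfrac12(g+1)(3g+1)\leq4g^2 .
$$
Eliminating redundant generators is a homogeneous substitution, so it preserves this bound.
\end{proof}

\begin{remark}
We do not know whether the order $g^2$ in Theorem~\ref{main} is optimal. Consider the left-right action of $\SL_q\times\SL_q$ on any number of $q\times q$ matrices. Here $g=2q^2$ and $R_d$ consists of polynomials of degree $qd$, so both generators and relations have polynomial degree $O(q^5)$. The bound for generators in \cite{DM} is $q^6$, but the lower bound given there is only quadratic in $q$, and we do not close this gap.
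\end{remark}

\section{Bounds for the full ring of semi-invariants}\label{FR}
As in \cite{DM2}, we write weights in terms of extremal rays and estimate these by Cramer's rule. Theorem~\ref{koszul} then lets us split off one ray at a time.

\begin{proof}[Proof of Theorem~\ref{full}]
We may delete the vertices where $\alpha$ vanishes, and assume that $n\geq2$. Let $\tau$ be a weight with $\tau(\alpha)=0$. Let $C$ be the cone of real weights $\omega$ such that, for every dimension vector $\beta\leq\alpha$,
$$
\tau(\beta)\geq0\ \Rightarrow\ \omega(\beta)\geq0
\qquad\text{and}\qquad
\tau(\beta)\leq0\ \Rightarrow\ \omega(\beta)\leq0 .
$$
This cone lies in the hyperplane $\omega(\alpha)=0$ and in an orthant. By Carath\'eodory's theorem, $\tau=\sum_{i=1}^vc_i\sigma_i$, where $v\leq n-1$, $c_i\geq0$, and the $\sigma_i$ are primitive integral vectors on extremal rays of $C$.

Each $\sigma_i$ spans the kernel of an $(n-1)\times n$ matrix of rank $n-1$ whose rows are dimension vectors $\leq\alpha$. The signed maximal minors of this matrix form a nonzero integer multiple of $\sigma_i$. The length of that vector is the volume spanned by the rows, so $||\sigma_i||_2\leq||\alpha||_2^{n-1}$ by Hadamard's inequality. The Cauchy--Schwarz inequality now gives $|\sigma_i|_\alpha\leq\frac12||\alpha||_2^n$.

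Let $b=\max\{1,N\}$. For each $\sigma_i$ we have $b\leq D(b,0)\leq g^2$, by \eqref{gsq} if $N\geq1$ and trivially if $N=0$. Suppose that $c_i\geq g^2$ for some $i$. If $\sigma_i(\beta)>0$, then $\tau(\beta)>0$, so all $\sigma_j(\beta)\geq0$, and therefore $\tau(\beta)\geq c_i\sigma_i(\beta)$. Thus \eqref{hyp} holds with $\sigma=\sigma_i$ and $p=0$, and
$$
\SI(Q,\alpha)_\tau=\SI(Q,\alpha)_{b\sigma_i}\cdot\SI(Q,\alpha)_{\tau-b\sigma_i}.
$$
The weight $\tau-b\sigma_i$ is a nonnegative combination of the same vectors $\sigma_j$, so we can repeat this until all coefficients are below $g^2$. Hence $\SI(Q,\alpha)_\tau$ is spanned by products of semi-invariants of weights $\sum_jc_j'\sigma_j$ with $0\leq c_j'\leq g^2$. Such a weight has size at most $(n-1)g^2\cdot\frac12||\alpha||_2^n$, and $g^2=||\alpha||_2^4$.
\end{proof}

\begin{remark}
Theorem~\ref{full} improves on \eqref{old} when $n$ is fixed and $\alpha$ grows. When the entries of $\alpha$ are bounded and $n$ grows, \eqref{old} can be the smaller bound.
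\end{remark}

\section{A lower bound}\label{LB}
We use the quiver from \cite{DM2} with larger dimension vectors. The case $a=1$ is the example given there.

\begin{proof}[Proof of Proposition~\ref{lower}]
Let $Q$ have vertices $1,\dots,n$, with two arrows between $i$ and $i+1$, both pointing from the odd vertex to the even one. Define
$$
\sigma(i)=(-1)^{i-1}a^{n-i}(a+1)^{i-1}.
$$
This vector is primitive, since its first and last entries are coprime.

Multiplication by the two variables maps binary forms of degree $a-1$ to binary forms of degree $a$. This gives a representation of the $2$-Kronecker quiver of dimension $(a,a+1)$. The two images of a subspace of dimension $k>0$ span a space of dimension at least $k+1$, and $(a+1)k-a(k+1)\leq0$ for $k\leq a$. So the weight $(a+1,-a)$ is nonpositive on every subrepresentation, which is King's criterion for semistability \cite{King}. The dual representation has dimension $(a+1,a)$ and is semistable for $(a,-a-1)$.

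For $1\leq i<n$, let $V_i$ be the one of these two representations that can be placed on the vertices $i,i+1$ with dimension $a+1$ at $i$ and $a$ at $i+1$. Each $V_i$ is $\sigma$-semistable, and hence so is $V=\bigoplus_iV_i$, which has dimension vector $\alpha$. So some semi-invariant of nonzero weight does not vanish at $V$. Any generating set that consists of weight vectors must contain such a semi-invariant, say of weight $\tau$.

Scaling $V_i$ is an automorphism of $V$, so $\tau(\underline{\dim}\,V_i)=0$ for all $i$. These equations force $\tau\in\Z\sigma$. Therefore
$$
|\tau|_\alpha\geq|\sigma|_\alpha=\sum_{i=1}^{n-1}a^{n-i}(a+1)^i\geq(n-1)a^n .\qedhere
$$
\end{proof}

\end{document}
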